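\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,enumerate}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}
\newtheorem{remark}[lem]{Remark}

\newcommand{\mon}[1]{\mathcal V(#1)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathcal K}

\begin{document}
\title[Realization in real rank zero]{The realization problem for
$C^*$-algebras of real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a countable simple conical refinement monoid which is not
the monoid of projections of any $C^*$-algebra of real rank zero. Thus
the realization problem for these algebras has a negative answer even
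for countable simple monoids. The obstruction is an explicit
cancellation law, which holds in every $C^*$-algebra of real rank zero
and does not follow from refinement. We also determine exactly which
finitely generated monoids are realized by such algebras.
\end{abstract}
\maketitle

\section*{Introduction}

The relation $p=p+q$ is the mark left on projective modules by an
operator of nonzero index. The monoid $\langle p,q\mid p=p+q\rangle$ is
realized by a von Neumann regular version of the Toeplitz algebra, which
is the basic example in Ara's paper \cite{Ara}. Modulo its socle this
algebra is a rational function field, and the class of the variable has
index $\pm q$. No $C^*$-algebra of real rank zero can behave in this way.
The corresponding quotient would be an algebra of compact operators,
whose $K_1$-group vanishes.

This obstruction depends on the presence of ideals and of minimal
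projections. We will see that it is the only one for finitely generated
monoids. Our main aim is to exhibit a second obstruction, of a different
nature, which survives for simple and divisible monoids.

For a ring $R$, let $\mon R$ be the monoid of equivalence classes of
idempotent matrices over $R$. If $R$ is von Neumann regular, or a
$C^*$-algebra of real rank zero, then $\mon R$ is a conical refinement
monoid \cite{AGOP}. The \emph{realization problem}, for either class,
asks whether these properties characterize the monoids $\mon R$. Some
bound on the size is needed. Wehrung found counterexamples of size
$\aleph_2$ for regular rings \cite{Weh1}, and of size $\aleph_3$ for
$C^*$-algebras \cite{Weh3}. For regular rings, the monoids of finite
posets were realized in \cite{Ara}, all finitely generated conical
refinement monoids in \cite{ABP}, and all countable super adaptable
monoids in \cite{ABCPV}.

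The problem for $C^*$-algebras is posed in \cite[Section 1.3]{ABCPV},
where it is solved for countable primely generated monoids in which
$2x\le x$ for all $x$. The simple case is singled out there, because a
positive answer for simple monoids would produce simple $C^*$-algebras of
real rank zero without strict comparison. Our main result is that the
answer in the simple case is negative.

\begin{thmA}
There is a countable simple conical refinement monoid $M$ which is not
isomorphic to $\mon A$ for any $C^*$-algebra $A$ of real rank zero.
Moreover, $M$ is divisible, has a faithful state, and has ordered
Grothendieck group $(\Q,\Q^+)$. It is neither a retract of, nor
elementarily equivalent to, any such $\mon A$.
\end{thmA}

Thus $M$ has the same ordered $K_0$-group as the universal UHF algebra.
It is excluded by the following law, which we prove in $\mon A$ for every
$A$ of real rank zero (Theorem \ref{thm:law}):
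\begin{equation}\tag{$*$}\label{law}
\begin{gathered}
\text{if }\ u+x_1+a=u+y_1+b\ \text{ and }\ u+x_2+b=u+y_2+a,\\
\text{then }\ u+x_1+x_2+c=u+y_1+y_2+c\ \text{ for some }c\le a,b.
\end{gathered}
\end{equation}
Refinement alone gives the conclusion with $2u$ in place of $u$, and
separativity would allow us to remove the extra copy (Remark
\ref{rem:sep}). So \eqref{law} is a fragment of separativity which real
rank zero does imply. To our knowledge, it is the first law for
projections in simple $C^*$-algebras of real rank zero which is shown not
to hold in all simple conical refinement monoids.

The idea is as follows. The two hypotheses of \eqref{law} can be applied
in either order. One order needs $a$ as an auxiliary summand, and the
other needs $b$. The two resulting equivalences differ by a kind of
commutator. By results of Lin \cite{Lin1,Lin2}, in real rank zero this
commutator is a limit of unitaries with a spectral gap, and from the gap
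we extract $c$. In an abstract monoid nothing forces the two relations to
commute, since they compete for a single copy of $u$. We record this by a
cocycle, and show that the cocycle persists when refinements are
adjoined.

Our second result is the counterpart for $C^*$-algebras of the theorems
of \cite{Ara} and \cite{ABP}. Write $G(M)$ for the Grothendieck group of
$M$.

\begin{thmB}
For a finitely generated conical refinement monoid $M$, the following are
equivalent.
\begin{enumerate}[\rm (i)]
\item $M\cong\mon A$ for a $C^*$-algebra $A$ of real rank zero.
\item If $I\subset J$ are order-ideals of $M$ with $J/I\cong\Z^+$, then
the map $G(I)\to G(J)$ is injective.
\end{enumerate}
In this case $A$ can be chosen unital, separable and nuclear.
\end{thmB}

In particular, the monoid of a finite poset is realizable in real rank
zero only when the poset is an antichain (Corollary \ref{cor:poset}).

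We do not settle the realization problem for countable monoids over
regular rings or exchange rings. Our proof of \eqref{law} uses
self-adjointness in an essential way, and we make no claim about
\eqref{law} for those rings.

The paper is organized as follows. Section \ref{sect:prelim} lists the
known results that we use. In Section \ref{sect:law} we prove
\eqref{law}. Section \ref{sect:pres} studies cocycles on presentations of
monoids. Section \ref{sect:ext} contains the constructions of
$C^*$-algebras needed for Theorem B. Both theorems are proved in Section
\ref{sect:proofs}. The proof of Theorem A uses only Sections
\ref{sect:law} and \ref{sect:pres}.

\section{Preliminary definitions}\label{sect:prelim}

Monoids are commutative, and $x\le y$ means that $y=x+z$ for some $z$. A
monoid $M$ is \emph{conical} if $x+y=0$ implies $x=y=0$. It is a
\emph{refinement monoid} if, whenever $x_1+x_2=y_1+y_2$, there are
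$z_{ij}$ with $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$. It is
\emph{divisible} if $M=nM$ for all $n\ge1$, and \emph{separative} if
$2x=x+y=2y$ implies $x=y$. A \emph{faithful state} is a homomorphism
$M\to\mathbb R^+$ which vanishes only at $0$.

An \emph{order-ideal} is a submonoid $I$ such that $x\le y\in I$ implies
$x\in I$. The quotient $M/I$ identifies $x$ and $y$ when $x+i=y+j$ for
some $i,j\in I$. An \emph{order-unit} is an element lying in no proper
order-ideal, and $M\neq0$ is \emph{simple} if all its nonzero elements
are order-units. An element $p\nleq0$ is \emph{prime} if $p\le x+y$
implies $p\le x$ or $p\le y$.

\begin{prop}\label{prop:monoids}
Let $M$ be a conical refinement monoid.
\begin{enumerate}[\rm (a)]
\item If $M$ is separative, then $M\to G(M)$ is injective on the set of
order-units. If $I$ is an order-ideal, then $M$ is separative if and only
if $I$ and $M/I$ are \cite[Lemma 2.1, Theorem 4.5]{AGOP}.
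\item If $M$ is finitely generated, then it is separative and each of its
elements is a sum of primes \cite[Theorem 4.5, Corollary 6.8]{Brook}.
\item If $M=J+N$ for order-ideals $J$ and $N$, then $M$ is the pushout of
$J\leftarrow J\cap N\to N$ \cite[Lemma 4.1]{Ara}.
\end{enumerate}
\end{prop}

For a $C^*$-algebra $A$, we identify $\mon A$ with the monoid of
Murray--von Neumann classes of projections in $A\otimes\K$. The algebra
$A$ has \emph{real rank zero} if the invertible self-adjoint elements are
dense among the self-adjoint elements of $A$, or of its unitization when
$A$ is not unital. Ideals of $C^*$-algebras are closed and two-sided.

\begin{prop}\label{prop:rr0}
Let $A$ be a $C^*$-algebra.
\begin{enumerate}[\rm (a)]
\item Suppose that $A$ has real rank zero. Then so do $A\otimes\K$ and
all hereditary subalgebras and quotients of $A$. Moreover $A$ has an
approximate unit of projections, and each self-adjoint element is a limit
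of self-adjoint elements with finite spectrum \cite{BP}.
\item Suppose that $A$ has real rank zero. Then $\mon A$ is a conical
refinement monoid and $K_0(A)=G(\mon A)$. The map $C\mapsto\mon C$ is a
lattice isomorphism from the ideals of $A$ onto the order-ideals of
$\mon A$, and $\mon{A/C}=\mon A/\mon C$; see \cite{Zhang1,AGOP}.
\item Suppose that an ideal $C$ and the quotient $A/C$ have real rank
zero. Then $A$ has real rank zero if and only if projections lift from
$A/C$ to $A$. This holds when $K_0(A)\to K_0(A/C)$ is onto
\cite[3.14, 3.15]{BP}.
\end{enumerate}
\end{prop}

\section{A cancellation law}\label{sect:law}

In this section $A$ is a stable $C^*$-algebra of real rank zero, acting
faithfully on a Hilbert space $H$. Given projections $p,q\in A$, a
\emph{unitary from $p$ to $q$} is an element $v\in A$ with $v^*v=p$ and
$vv^*=q$.

We begin with the classical formula for the transfer function of a
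unitary block matrix. It cancels a summand in the presence of a spectral
gap.

\begin{lem}\label{lem:feedback}
Let $d$ be a projection orthogonal to $p$ and to $q$, let $v$ be a
unitary from $p+d$ to $q+d$, and let $|\lambda|=1$. Suppose that
$\lambda d-dvd$ is invertible in $dAd$. Put
$$t=(\lambda d-dvd)^{-1}dvp,\qquad v'=qvp+qvt .$$
Then $v(p+t)=v'+\lambda t$, and $v'$ is a unitary from $p$ to $q$.
\end{lem}

\begin{proof}
We have $qv(p+t)=v'$ and $dv(p+t)=dvp+dvdt=\lambda t$, which gives the
identity. Multiplying each side on the left by its adjoint, we get
$p+t^*t=v'^*v'+t^*t$. Hence $v'^*v'=p$. The same construction applied to
$v^*$ and $\bar\lambda$ yields $v'^*$, so $v'v'^*=q$.
\end{proof}

The next lemma is due to Lin; see \cite{Lin1} and \cite[Lemma 2.2]{Lin2}.
We include a short proof.

\begin{lem}\label{lem:lin}
Let $e,f\in A$ be orthogonal projections, and let $z$ be a unitary of
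$eAe$. Suppose that $z+f$ is homotopic to the identity in the unitary
group of $(e+f)A(e+f)$. Then $z$ is a limit of unitaries of $eAe$ whose
spectrum does not contain $1$.
\end{lem}

\begin{proof}
For a unital $C^*$-algebra $D$ of real rank zero, let $\mathcal G(D)$ be
the closure of the set of unitaries whose spectrum is not the whole
circle. Such a unitary is an exponential, and hence a limit of unitaries
with finite spectrum. Therefore, for each fixed $\lambda$, the unitaries
whose spectrum omits $\lambda$ are dense in $\mathcal G(D)$.

We claim that $\mathcal G(D)$ is closed under products. It suffices to
consider unitaries $v,w$ whose spectra omit $-1$. Write
$v^*=2(1+ih)^{-1}-1$ and $w=2(1-ik)^{-1}-1$, with $h,k$ self-adjoint. Then
$$1-vw=v(v^*-w)=-2i\,v(1+ih)^{-1}(h+k)(1-ik)^{-1}.$$
An arbitrarily small self-adjoint perturbation of $k$ makes $h+k$
invertible. So $vw\in\mathcal G(D)$, as claimed. It follows that
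$\mathcal G(D)$ contains the identity component of the unitary group.

Take $D=(e+f)A(e+f)$. Then $z+f$ is a limit of unitaries $y$ for which
$e+f+y$ is invertible in $D$. When $y$ is close to $z+f$, the element
$f+fyf$ is invertible in $fAf$. By Lemma \ref{lem:feedback} with
$\lambda=-1$,
$$y'=eye-eyf(f+fyf)^{-1}fye$$
is a unitary of $eAe$, and it is close to $z$. Finally, $e+y'$ is the
Schur complement of $f+fyf$ in $e+f+y$, so it is invertible. Thus
$z\in\mathcal G(eAe)$.
\end{proof}

We now show that two homotopic stable equivalences can be replaced by one
which uses only a common part of the two auxiliary summands.

\begin{prop}\label{prop:common}
Let $p,q,a,b\in A$ be projections such that $a$ and $b$ are orthogonal to
each other and to $p$ and $q$. Let $v$ be a unitary from $p+a$ to $q+a$,
and let $w$ be a unitary from $p+b$ to $q+b$. Suppose that, for some
projection $f$ orthogonal to $p,q,a,b$, the elements $v+b+f$ and $w+a+f$
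are homotopic through unitaries from $p+a+b+f$ to $q+a+b+f$. Then there
is a projection $c\le a$ such that $c\precsim b$ and $p+c\sim q+c$.
\end{prop}

\begin{proof}
Put $e=p+a+b$ and $z=(w+a)^*(v+b)$. By Lemma \ref{lem:lin}, there is a
unitary $z'$ of $eAe$ such that $\|z-z'\|<1$ and $z'-e$ is invertible in
$eAe$. Then $y=(w+a)z'$ is a unitary from $p+a+b$ to $q+a+b$, and
$\|y-(v+b)\|<1$. The operator $y-(w+a)=(w+a)(z'-e)$ is bounded below on
$eH$, and $w+a$ is the identity on $aH$. So there is $\delta>0$ such that
\begin{equation}\label{eq:gap}
\|y\xi-\xi\|\ge\delta\|\xi\|\qquad(\xi\in aH).
\end{equation}

Put $x=bya$. The hereditary subalgebra $\overline{x^*Ax}\subseteq aAa$
has an approximate unit of projections. So it contains a projection $c$
with $\|x-xc\|<\delta/4$. Like every projection in $\overline{x^*Ax}$,
this one is equivalent to a projection in $\overline{xAx^*}\subseteq
bAb$. Thus $c\le a$ and $c\precsim b$. With $d=a-c$ we have
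$\|byd\|<\delta/4$.

Since $\|byb-b\|<1$, the element $b+byb$ has an inverse of norm at most
$1$ in $bAb$. Apply Lemma \ref{lem:feedback} to $y$, with $\lambda=-1$,
to cancel $b$. We obtain a unitary
$$v'=y(p+a)+yt+t,\qquad\text{where } t=-(b+byb)^{-1}by(p+a),$$
from $p+a$ to $q+a$. It satisfies
$$\|v'd-yd\|\le2\|td\|\le2\|byd\|<\delta/2 .$$
By \eqref{eq:gap}, we have $\|v'\xi-\xi\|\ge(\delta/2)\|\xi\|$ for
$\xi\in dH$. Therefore
$$2\operatorname{Re}(d-dv'd)=(v'd-d)^*(v'd-d)\ge(\delta^2/4)\,d .$$
An element whose real part is positive and invertible is itself
invertible. So $d-dv'd$ is invertible in $dAd$. Lemma
\ref{lem:feedback}, applied to $v'$ with $\lambda=1$, now cancels $d$ and
gives a unitary from $p+c$ to $q+c$.
\end{proof}

\begin{theor}\label{thm:law}
The law \eqref{law} holds in $\mon A$ for every $C^*$-algebra $A$ of real
rank zero.
\end{theor}

\begin{proof}
We may assume that $A$ is stable. Represent $u,x_1,x_2,y_1,y_2,a,b$ by
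mutually orthogonal projections with the same names, and let $f\sim u$ be
orthogonal to all of them. Choose unitaries
$$s_1\colon u+x_1+a\longrightarrow u+y_1+b,\qquad
s_2\colon u+x_2+b\longrightarrow u+y_2+a .$$
Put $p=u+x_1+x_2$ and $q=u+y_1+y_2$. Then
$$v=(s_2+y_1)(s_1+x_2)\qquad\text{and}\qquad w=(s_1+y_2)(s_2+x_1)$$
are unitaries from $p+a$ to $q+a$ and from $p+b$ to $q+b$, respectively.
It remains to check the homotopy condition of Proposition
\ref{prop:common}.

Identify each projection $e$ with the Hilbert module $eA$, and regard $f$
as a second copy of $u$. Let $S_i$ and $T_i$ be the domain and the range
of $s_i$. Reordering the summands identifies $p+a+b+f$ with $S_1\oplus
S_2$, and $q+a+b+f$ with $T_1\oplus T_2$. With these identifications,
\begin{align*}
v+b+f&=\pi_3\,(1_{T_1}\oplus s_2)\,\pi_2\,(s_1\oplus1_{S_2})\,\pi_1,\\
w+a+f&=\pi_3'\,(s_1\oplus1_{T_2})\,\pi_2'\,(1_{S_1}\oplus s_2)\,\pi_1',
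\end{align*}
where each $\pi_j$ and $\pi_j'$ permutes identical summands. For
instance, $\pi_2$ interchanges the two copies of $u$ and the two copies
of $b$ in $T_1\oplus S_2$, while $\pi_2'$ interchanges the two copies of
$u$ and the two copies of $a$ in $S_1\oplus T_2$. These permutations are
given by scalar unitary matrices, so they are homotopic to the identity.
Hence both unitaries are homotopic to $s_1\oplus s_2$.
\end{proof}

\begin{remark}\label{rem:sep}
Assume the hypotheses of \eqref{law} in an arbitrary refinement monoid.
Refining the first one, write $u+x_1=t+b'$, $u+y_1=t+a'$, $a=a'+c$ and
$b=b'+c$. Then
$$2u+x_1+x_2+c=t+(u+x_2+b)=t+(u+y_2+a)=2u+y_1+y_2+c .$$
In a separative monoid one copy of $u$ can be cancelled here
\cite[Lemma 2.1]{AGOP}. So \eqref{law} holds in all separative refinement
monoids.
\end{remark}

\section{Presentations}\label{sect:pres}

A \emph{presentation} $\Pi$ will consist of a finite set of generators,
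each with a positive rational \emph{weight}, and a finite family of
relations $\rho=(\rho^-,\rho^+)$. Here $\rho^-$ and $\rho^+$ are
\emph{words}, that is, elements of the free commutative monoid $F$ on the
generators. We extend the weight to a homomorphism $s\colon F\to\Q^+$,
and we require that $s(\rho^-)=s(\rho^+)$. The monoid presented by $\Pi$
is denoted by $M(\Pi)$.

Form a graph with vertex set $F$. It has one edge $(\rho,f)$, joining
$\rho^-+f$ and $\rho^++f$, for each relation $\rho$ and each word $f$.
Paths may traverse edges in either direction. Thus two words are equal in
$M(\Pi)$ exactly when they are joined by a path. A path $\pi$ can be
translated by a word $f$, and we write $\pi+f$ for the result.

\begin{defi}\label{defi:cocycle}
A \emph{cocycle} on $\Pi$ is a map $\omega$ from the set of edges to
$\Z/2$ such that
$$\omega(\rho,\sigma^-+f)+\omega(\rho,\sigma^++f)
+\omega(\sigma,\rho^-+f)+\omega(\sigma,\rho^++f)=0$$
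for all relations $\rho,\sigma$ and all words $f$. We call the closed
path formed by these four edges a \emph{square}. For a path $\pi$, let
$\omega(\pi)$ be the sum of the values of $\omega$ on its edges.
\end{defi}

The graph with its squares is a commutative version of the complex
attached to a rewriting system in \cite{SOK}. If $\pi$ joins $f$ to $f'$
and $\pi'$ joins $g$ to $g'$, then
\begin{equation}\label{eq:interchange}
\omega(\pi+g)+\omega(\pi+g')+\omega(\pi'+f)+\omega(\pi'+f')=0 .
\end{equation}
Indeed, the left side is additive under concatenation in each of $\pi$
and $\pi'$, and it vanishes when both are single edges.

From now on, all presentations have five distinguished generators
$u,x,y,a,b$ of weight $1$. We put
$$p=u+2x,\qquad q=u+2y .$$

\begin{defi}
A cocycle $\omega$ is \emph{separating} if $\omega(\pi+b)=0$ for every
path $\pi$ from $p+a$ to $q+a$, and $\omega(\pi+a)=1$ for every path
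$\pi$ from $p+b$ to $q+b$.
\end{defi}

\begin{lem}\label{lem:noc}
If $\Pi$ has a separating cocycle, then there is no $c\in M(\Pi)$ such
that $c\le a$, $c\le b$ and $p+c=q+c$.
\end{lem}

\begin{proof}
Otherwise there are words $c,a',b'$ and paths $\alpha$ from $a$ to
$c+a'$, $\beta$ from $b$ to $c+b'$, and $\pi$ from $p+c$ to $q+c$. Let
$\pi_a$ be the path from $p+a$ to $q+a$ which follows $\alpha+p$, then
$\pi+a'$, and then $\alpha+q$ backwards. Define $\pi_b$ in the same way
from $\beta$ and $b'$. Applying \eqref{eq:interchange} to $\pi+a'$ and
$\beta$, we get
$$\omega(\pi_a+b)=\omega(\pi+c+a'+b')+\sum_{r\in\{p,q\}}
\bigl(\omega(\alpha+r+b)+\omega(\beta+r+c+a')\bigr).$$
By symmetry,
$$\omega(\pi_b+a)=\omega(\pi+c+a'+b')+\sum_{r\in\{p,q\}}
\bigl(\omega(\beta+r+a)+\omega(\alpha+r+c+b')\bigr).$$
The two sums agree term by term, by \eqref{eq:interchange} applied to
$\alpha+r$ and $\beta$. Thus $\omega(\pi_a+b)=\omega(\pi_b+a)$, which is
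impossible for a separating cocycle.
\end{proof}

\begin{exem}\label{exam:start}
Let $\Pi_0$ have the generators $u,x,y,a,b$ and the two relations
$$\rho_1=(u+x+a,\ u+y+b),\qquad \rho_2=(u+x+b,\ u+y+a).$$
Let $\omega$ be $1$ on the edge $(\rho_2,x+a)$ and $0$ on all other
edges. Every vertex of a square contains $u$ at least twice, so this edge
lies on no square. Hence $\omega$ is a cocycle. The connected components
of $p+a$ and of $p+b$ are the two segments
\begin{gather*}
p+a\ \overset{(\rho_1,\,x)}{\longleftrightarrow}\ u+x+y+b\
\overset{(\rho_2,\,y)}{\longleftrightarrow}\ q+a,\\
p+b\ \overset{(\rho_2,\,x)}{\longleftrightarrow}\ u+x+y+a\
\overset{(\rho_1,\,y)}{\longleftrightarrow}\ q+b .
\end{gather*}
The translate of the first by $b$ avoids the edge $(\rho_2,x+a)$. A path
from $p+b$ to $q+b$ traverses $(\rho_2,x)$ an odd number of times. So
$\omega$ is separating.
\end{exem}

We will enlarge presentations in three ways.

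\begin{enumerate}
\item[(R)] Given nonzero words $f_1,f_2,g_1,g_2$ with $f_1+f_2=g_1+g_2$
in $M(\Pi)$, add four generators $z_{ij}$, of weight
$s(f_i)s(g_j)/s(f_1+f_2)$, and the four relations $(f_i,\,z_{i1}+z_{i2})$
and $(g_j,\,z_{1j}+z_{2j})$.
\item[(D)] Given a nonzero word $g$ and an integer $n\ge2$, add a
generator $z$ of weight $s(g)/n$ and the relation $(g,\,nz)$.
\item[(H)] Given words $g,g'$ with $s(g)=s(g')>5$, add the relation
$(g,g')$.
\end{enumerate}

Step (R) is the usual device for embedding a monoid in a refinement
monoid, as in \cite{Weh2}. What we need here is its effect on paths.

\begin{prop}\label{prop:steps}
Let $\Pi'$ be obtained from $\Pi$ by {\rm(R)}, {\rm(D)} or {\rm(H)}. If
$\Pi$ has a separating cocycle $\omega$, then $\Pi'$ has a separating
cocycle.
\end{prop}

\begin{proof}
The weight is constant along paths, and $s(p+a+b)=5$. Step (H) creates no
edge of weight at most $5$. In this case we keep $\omega$ on the edges of
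weight $5$, and take the value $0$ on all other edges.

In the other two cases, the words of $\Pi'$ form a monoid $F\oplus Z$,
where $Z$ is free on the new generators. We will define a submonoid
$L\subseteq Z$ such that $F\oplus L$ is a union of connected components.
We will also define a map $r\colon L\to F$ with $r(0)=0$, and extend it
by $r(f+l)=f+r(l)$. Each edge in $F\oplus L$ will be sent to a path of
$\Pi$ joining the images of its ends. For a relation $\rho$ of $\Pi$, the
edge $(\rho,f+l)$ is sent to $(\rho,f+r(l))$.

In case (D), let $L=\Z^+nz$ and $r(knz)=kg$. The two ends of a new edge
have the same image, and we send the edge to the empty path.

In case (R), let
$$L=\Bigl\{\textstyle\sum l_{ij}z_{ij}\ :\
l_{11}+l_{22}=l_{12}+l_{21}\Bigr\}.$$
The integer $l_{11}+l_{22}-l_{12}-l_{21}$ is constant along edges, so
$F\oplus L$ is a union of components. Put $R_i=z_{i1}+z_{i2}$ and
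$C_j=z_{1j}+z_{2j}$. Each $l\in L$ has a unique expression
$$l=m_1R_1+m_2R_2+n_1C_1+n_2C_2,\qquad m_i,n_j\in\Z^+,\quad
\min(n_1,n_2)=0 .$$
Set $r(l)=m_1f_1+m_2f_2+n_1g_1+n_2g_2$. Fix a path $\tau$ of $\Pi$ from
$g_1+g_2$ to $f_1+f_2$, taken to be empty if these words coincide.

We have $r(l+R_i)=r(l)+f_i$. Now let $\{j,k\}=\{1,2\}$. If $n_k=0$, then
$r(l+C_j)=r(l)+g_j$. In these situations the ends of the corresponding
new edge have the same image, and we send the edge to the empty path. If
$n_k>0$, then $r(l)=h+g_k$ and $r(l+C_j)=h+f_1+f_2$ for a word $h$. We
then send the edge from $f+g_j+l$ to $f+l+C_j$ to the path $\tau+f+h$.

In both cases we have defined $r$ on paths in $F\oplus L$, and $r$
commutes with translation by elements of $F$. Put
$\omega'=\omega\circ r$ on the edges in $F\oplus L$, and $\omega'=0$
elsewhere. We check that $\omega'$ vanishes on each square in
$F\oplus L$.

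A square built from two old relations is sent to a square.

Consider a square built from an old relation $\rho$ and a new one. Its
two new edges are sent to $\pi+\rho^-$ and $\pi+\rho^+$ for a single path
$\pi$, possibly empty. Its two old edges are sent to the translates of
$(\rho,0)$ by the ends of $\pi$. So \eqref{eq:interchange} applies.

A square built from two new relations is sent either to the empty path,
or to a closed path made of translates of $\tau$ and their reverses. In
the latter case $\Delta=f_1+f_2-g_1-g_2$ is a nonzero element of the free
abelian group $G(F)$. Each translate of $\tau$ is determined by its
initial vertex, and moves that vertex by $\Delta$. So we have a closed
walk on a coset of $\Z\Delta$, and such a walk uses each translate an
even number of times.

Thus $\omega'$ is a cocycle. A path $\pi$ of $\Pi'$ from $p+a$ to $q+a$
lies in $F\oplus L$, and $r(\pi)$ is a path of $\Pi$ with the same ends.
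Hence $\omega'(\pi+b)=\omega(r(\pi)+b)=0$. In the same way,
$\omega'(\pi+a)=1$ for every path $\pi$ from $p+b$ to $q+b$.
\end{proof}

\section{Extensions and pushouts}\label{sect:ext}

All $C^*$-algebras in this section are separable, apart from multiplier
algebras. We first compute the monoid of certain extensions.

\begin{lem}\label{lem:ext}
Let $B$ have real rank zero, and let $C$ be an ideal of $B$. Suppose that
$I=\mon C$ is separative and that $\mon{B/C}$ is simple and separative.
Suppose also that there is a projection $e\in B\setminus C$ such that
$eCe$ is stable and full in $C$, and such that the image of $[e]$ lies
below every nonzero element of $\mon{B/C}$. Then $\mon B\setminus I$ maps
bijectively onto the set of those elements of $K_0(B)$ whose image in
$K_0(B/C)$ is the class of a nonzero projection.
\end{lem}

\begin{proof}
Let $y\in\mon B\setminus I$. Then $[e]\le y+x$ for some $x\in I$. By
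refinement, there is a projection $f\in eCe$ with $[e-f]\le y$. Since
$eCe$ is stable and full in $C$, every element of $I$ is represented by a
projection of $eCe$ orthogonal to $f$. So $y$ dominates every element of
$I$. As $\mon B/I$ is simple, $y$ is an order-unit. Injectivity now
follows from Proposition \ref{prop:monoids}(a).

Suppose that $g\in K_0(B)$ has the same image in $K_0(B/C)$ as some
$y\in\mon B\setminus I$. Then $g=y+x-x'$ with $x,x'\in I$. Write
$y=x'+y'$. The element $y'+x$ lies outside $I$ and represents $g$.
\end{proof}

Given a monoid $I$, a homomorphism $\iota\colon G(I)\to G$ of abelian
groups, and a subsemigroup $S$ of $G$ with $S+\iota(G(I))=S$, we denote
by $I\sqcup S$ the monoid in which $I$ is added to $S$ through $\iota$.

\begin{prop}\label{prop:top}
Let $C$ be a stable nuclear $C^*$-algebra of real rank zero such that
$I=\mon C$ is separative. Let $N=I\sqcup S$, where one of the following
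holds.
\begin{enumerate}[\rm (a)]
\item $G=\Z\oplus G(I)$, the map $\iota$ is the inclusion, and
$S=\{(n,g):n\ge1\}$.
\item $G$ is countable, $\iota$ is arbitrary, and $S=G$.
\end{enumerate}
Then $C$ is an ideal in a nuclear $C^*$-algebra $B$ of real rank zero
such that the identity of $I$ extends to an isomorphism $\mon B\cong N$.
\end{prop}

\begin{proof}
For (a), take the unitization $B=C+\mathbb C1$ and apply Lemma
\ref{lem:ext} with $e=1$.

For (b) we use an infinite graph, in the spirit of \cite{Szy}. Let $V$ be
the free abelian group on the set $E^0=\{0,1,2,\dots\}$, and let $V^+$ be
its positive cone. Choose a map from $E^0$ onto $G$. Together with
$\iota$, it defines a surjection $\Phi\colon V\oplus G(I)\to G$. Put
$$W=\{(m,x)\in V^+\times I:\Phi(m,x)=0\}.$$
Any element of $V^+\times I$ can be moved into $W$ by adding a single
element of $E^0$. It follows that $W$ generates $\ker\Phi$. It also
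follows that, for each $n\ge0$, there is $l_n\in W$ whose first component
has all of $0,\dots,2n+2$ in its support. Enumerate
$W=\{k_0,k_1,\dots\}$, and put
$$(m_{2n},x_{2n})=l_n,\qquad (m_{2n+1},x_{2n+1})=l_n+k_n .$$
The pairs $(m_v,x_v)$, for $v\in E^0$, generate $\ker\Phi$.

Let $E$ be the directed graph on $E^0$ with $m_v(w)+\delta_{vw}$ edges
from $v$ to $w$. It is row-finite and strongly connected, and it has at
least two loops at each vertex. Hence $C^*(E)$ is nuclear, simple and
purely infinite \cite{BPRS,Raeburn}. In particular it has real rank zero
\cite{Zhang2}, and $\mon{C^*(E)}=\{0\}\sqcup K_0(C^*(E))$ \cite{Cuntz}.

The Toeplitz algebra $\mathcal T(E)$ is universal for the following
data: orthogonal projections $P_v$ and, for each edge
$\varepsilon\colon v\to w$, a partial isometry $S_\varepsilon$ with
$S_\varepsilon^*S_\varepsilon=P_w$ and
$S_\varepsilon S_\varepsilon^*\le P_v$, the projections
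$S_\varepsilon S_\varepsilon^*$ being mutually orthogonal. The kernel of
$\mathcal T(E)\to C^*(E)$ is a direct sum, indexed by $E^0$, of algebras
of compact operators. Its minimal projections are represented by
$Q_v=P_v-\sum S_\varepsilon S_\varepsilon^*$, where the sum runs over the
edges leaving $v$. The group $K_0(\mathcal T(E))$ is free on the classes
$[P_v]$. For these facts see \cite{Pimsner,Raeburn}. Thus the inclusion
of the kernel induces on $K_0$ the map $\partial\colon V\to V$ with
$\partial v=-m_v$, and $K_0(C^*(E))=\operatorname{coker}\partial$. If
$C=0$, we can therefore take $B=C^*(E)$.

Suppose that $C\ne0$. Since $C$ is stable, its multiplier algebra
contains orthogonal projections $P_v$, $v\in E^0$, all equivalent to $1$.
By Kasparov's stabilization theorem \cite{Kas}, $P_v$ is the orthogonal
sum of a projection of $C$ of class $x_v$ and of projections equivalent
to $1$, one for each edge leaving $v$. This gives a $*$-homomorphism from
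$\mathcal T(E)$ to the multiplier algebra, which sends $Q_v$ to a
projection of $C$ of class $x_v$. Let $B$ be the sum of $C$ and its
image. Then $B/C$ is a nonzero quotient of $C^*(E)$, so $B/C=C^*(E)$. We
get a commutative diagram with exact rows
$$
\begin{CD}
K_1(C^*(E)) @>>> V @>\partial>> V @>>> K_0(C^*(E)) @>>> 0\\
@| @VV\psi V @VV\varphi V @| @.\\
K_1(C^*(E)) @>>> G(I) @>j>> K_0(B) @>>> K_0(C^*(E))
\end{CD}
$$
in which $\psi(v)=x_v$. In particular $K_0(B)\to K_0(C^*(E))$ is onto.
So $B$ has real rank zero, by Proposition \ref{prop:rr0}(c).

The diagram shows that $\varphi+j\colon V\oplus G(I)\to K_0(B)$ is onto.
If $\varphi(m)+j(g)=0$, then $m=\partial n$ for some $n$, and
$g+\psi(n)=\psi(k)$ for some $k\in\ker\partial$. Hence
$(m,g)=(\partial(n-k),-\psi(n-k))$. So the kernel of $\varphi+j$ is
generated by the pairs $(m_v,x_v)$, and it equals $\ker\Phi$. Thus
$K_0(B)\cong G$, compatibly with $\iota$. Now apply Lemma \ref{lem:ext}
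with $e=P_0$. In both cases $B$ is nuclear, being an extension of nuclear
algebras.
\end{proof}

To glue two algebras along a common ideal, we adapt the matrix
construction of \cite[Proposition 4.5]{Ara}.

\begin{lem}\label{lem:glue}
Let $B_1,B_2$ be nuclear $C^*$-algebras of real rank zero with a common
ideal $C$. Then there is a nuclear $C^*$-algebra $A$ of real rank zero
such that $\mon A$ is the pushout of
$\mon{B_1}\leftarrow\mon C\to\mon{B_2}$.
\end{lem}

\begin{proof}
Let $A=\left(\begin{smallmatrix}B_1&C\\C&B_2\end{smallmatrix}\right)$.
This is the extension of $B_1/C\oplus B_2/C$ by $M_2(C)$ whose Busby map
is the diagonal sum of those of $B_1$ and $B_2$. Projections lift from
the quotient, so $A$ has real rank zero. The ideals
$\left(\begin{smallmatrix}B_1&C\\C&C\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}C&C\\C&B_2\end{smallmatrix}\right)$ contain
$B_1$ and $B_2$ as full hereditary subalgebras, so their monoids are
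$\mon{B_1}$ and $\mon{B_2}$. Their sum is $A$ and their intersection is
$M_2(C)$. The two diagonal embeddings of $C$ induce the same isomorphism
$\mon C\to\mon{M_2(C)}$. Now use Proposition \ref{prop:monoids}(c).
\end{proof}

\section{The proofs of the main theorems}\label{sect:proofs}

\begin{proof}[Proof of Theorem A]
Start from the presentation $\Pi_0$ of Example \ref{exam:start}. At each
stage there are countably many instances of (R), (D) and (H), and each of
them remains available at all later stages. By a diagonal enumeration, we
obtain a chain $\Pi_0\subseteq\Pi_1\subseteq\cdots$, with one step at a
time, in which every instance that ever becomes available is eventually
carried out. Put $M=\varinjlim M(\Pi_n)$. This is a countable monoid.

The weight induces a faithful state $s\colon M\to\Q^+$, so $M$ is
conical. An equality $f_1+f_2=g_1+g_2$ in $M$ already holds in some
$M(\Pi_n)$. It has a trivial refinement if one of its terms is zero, and
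otherwise it is refined by (R). By (D), the monoid $M$ is divisible, and
so $s$ is onto. By (H), two elements with the same weight are equal if
that weight exceeds $5$. It follows that $s$ induces an isomorphism of
the ordered Grothendieck group of $M$ with $(\Q,\Q^+)$.

Given $f,g\in M$ with $f\neq0$, choose $n$ with $ns(f)>\max(5,s(g))$, and
choose $h$ with $s(h)=ns(f)-s(g)$. Then $nf=g+h$. So $M$ is simple.

The elements $u,a,b$, $x_1=x_2=x$ and $y_1=y_2=y$ of $M$ satisfy the
hypotheses of \eqref{law}. If the conclusion held in $M$, it would hold
in some $M(\Pi_n)$. But $\Pi_n$ has a separating cocycle, by Example
\ref{exam:start} and Proposition \ref{prop:steps}, and this contradicts
Lemma \ref{lem:noc}. So \eqref{law} fails in $M$. Since \eqref{law} is a
first-order sentence and passes to retracts, Theorem \ref{thm:law}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
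(i)$\Rightarrow$(ii). We may assume that $A$ is stable. Let
$A_I\subset A_J$ be the ideals corresponding to $I\subset J$, and put
$D=A_J/A_I$. Then $D$ has real rank zero and $\mon D\cong\Z^+$, so $D$ is
simple. A projection $e\in D$ of class $1$ has no nontrivial
subprojections, whence $eDe=\mathbb Ce$. So $D$ is the algebra of compact
operators on a Hilbert space, and $K_1(D)=0$. Therefore
$K_0(A_I)\to K_0(A_J)$ is injective.

(ii)$\Rightarrow$(i). An order-ideal of $M$ is generated by those
generators of $M$ that it contains. So there are finitely many
order-ideals, and each is a finitely generated conical refinement monoid
satisfying (ii). We construct a separable nuclear realization by
induction on their number. The case $M=0$ is trivial.

Let $J$ be a maximal proper order-ideal of $M$. Let $N$ be minimal among
the order-ideals not contained in $J$, and put $I=J\cap N$ and
$S=N\setminus I$. Then $M=J+N$, and every element of $S$ is an order-unit
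of $N$. By Proposition \ref{prop:monoids}, the semigroup $S$ embeds in
$G=G(N)$ and contains a prime $p$. By primeness, $p\le y$ for all
$y\in S$.

If $q\in I$ is prime, then $q\le p$. Writing $p=q+r$, we have $r\in S$,
and hence $p+q\le p$. Consequently
\begin{equation}\label{eq:absorb}
p+x\le p\qquad(x\in I).
\end{equation}
So any $x\in I$ can be subtracted from any element of $S$ within $S$.
Thus $S+\iota(G(I))=S$, where $\iota\colon G(I)\to G$ is the natural map,
and $N=I\sqcup S$. We show that $N$ has one of the two forms in
Proposition \ref{prop:top}.

Suppose first that $2p\le p$. For $y,y'\in S$ and $n$ large, we have
$y+p\le np\le p\le y'$. Hence $y'\in y+S$. So $S=G$, and we are in
case (b).

Suppose now that $2p\nleq p$. A prime $p'\in S$ satisfies $p'\le p$ and
$p'=p+r$ for some $r$. Here $r\in I$, since otherwise $2p\le p$.
Therefore $N/I$ is generated by the class of $p$, which is nonzero. If
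$mp$ and $np$ had the same class, with $1\le m<n$, then
\eqref{eq:absorb} would give $(m+1)p\le mp$. Cancelling in $S$, we would
get $2p\le p$. So $N/I\cong\Z^+$, and $\iota$ is injective by (ii). It
follows that $G=\Z p\oplus\iota(G(I))$, and that $S$ consists of the
elements with positive first coordinate. We are in case (a).

By induction, $J=\mon{B_1}$ for a separable nuclear algebra $B_1$ of real
rank zero, which we may take to be stable. Its ideal $C$ corresponding to
$I$ is stable as well. Proposition \ref{prop:top} gives an algebra $B_2$
with ideal $C$ such that $\mon{B_2}\cong N$ over $I$. By Lemma
\ref{lem:glue} and Proposition \ref{prop:monoids}(c), we obtain a
separable nuclear algebra $A$ of real rank zero with $\mon A\cong M$. To
make it unital, cut $A\otimes\K$ by a projection whose class is an
order-unit.
\end{proof}

Finally we return to the monoids of \cite{Ara}. For a finite poset
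$\mathbb P$, the monoid $M(\mathbb P)$ is generated by $\mathbb P$,
subject to the relations $p=p+q$ for $q<p$.

\begin{corol}\label{cor:poset}
The monoid $M(\mathbb P)$ is realized by a $C^*$-algebra of real rank
zero if and only if $\mathbb P$ is an antichain.
\end{corol}

\begin{proof}
An antichain is realized by $\mathbb C^{\mathbb P}$. In general, for
$r\in\mathbb P$ there is a homomorphism
$\phi_r\colon M(\mathbb P)\to\Z^+\cup\{\infty\}$ which takes the value
$1$ at $r$, the value $\infty$ at the elements of $\mathbb P$ above $r$,
and the value $0$ at the others. Suppose that $q$ is a lower cover of
$p$. Let $J$ be the order-ideal generated by $p$, and let $I$ be the one
generated by $\{r\in\mathbb P:r<p\}$. Then $\phi_p$ induces an
isomorphism $J/I\cong\Z^+$. Since $\phi_q$ is finite on $I$, the class of
$q$ is nonzero in $G(I)$. It is zero in $G(J)$, so condition (ii) of
Theorem B fails.
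\end{proof}

\end{document}
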